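# A short approximation scheme for continuous dynamic time warping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Buchin, Swiadek and Wong showed that the continuous dynamic time warping distance of planar polygonal curves with $n\ge m$ segments can be 5-approximated in $O(kn^4m)$ time under a norm whose unit ball is a $k$-gon. We give a short, self-contained proof of a stronger statement: a $(1+\varepsilon)$-approximation can be computed in $O(kn^3m/\varepsilon^2)$ time. The algorithm consists of two shortest-path computations in acyclic graphs, and its analysis rests on the triangle inequality and convexity. One further lemma extends the scheme to every dimension.

## 1. Introduction

Let $P$ and $Q$ be polygonal curves with $n$ and $m\le n$ segments in a normed space $(\mathbb R^d,\|\cdot\|)$. Their *continuous dynamic time warping* (CDTW) distance is

$$
\operatorname{cdtw}(P,Q)=\inf_{\varphi,\psi}\int_0^1\|\varphi(\theta)-\psi(\theta)\|\,\bigl(\|\varphi'(\theta)\|+\|\psi'(\theta)\|\bigr)\,d\theta ,
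$$

where $\varphi$ and $\psi$ range over the monotone, piecewise $C^1$ parametrisations of $P$ and $Q$. An *$\alpha$-approximation* is a number between $\operatorname{cdtw}(P,Q)$ and $\alpha\operatorname{cdtw}(P,Q)$. Running times count real arithmetic operations, comparisons and square roots.

### Previous results

For $d=1$, Buchin, Nusser and Wong [3] compute CDTW exactly in $O(n^5)$ time. In the Euclidean plane, Maheshwari, Sack and Scheffer [5] give a $(1+\varepsilon)$-approximation in pseudo-polynomial time $O(\zeta^4n^4\varepsilon^{-2}\log(\zeta n/\varepsilon))$, where $\zeta$ is the largest ratio of two segment lengths.

To our knowledge, the best polynomial-time guarantee in the plane is the main theorem of Buchin, Buchin, Swiadek and Wong [1], and theirs is its only known proof. It gives:

* a 5-approximation in $O(kn^4m)$ time when the unit ball is a $k$-gon, and so in $O(n^4m)$ time under the 1-norm;
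* a $(5+\varepsilon)$-approximation in $O(n^4m/\sqrt\varepsilon)$ time under any fixed norm on $\mathbb R^2$.

They leave higher dimensions open. Ergür and Khowala [4] recently presented an approximation scheme for a different functional, which integrates the squared Euclidean distance against Euclidean length in the parameter plane.

### New results

**Theorem 1.** *Let the unit ball of a norm on $\mathbb R^2$ be a $k$-gon, given by its vertices in cyclic order, and let $0<\varepsilon\le1$. A $(1+\varepsilon)$-approximation of $\operatorname{cdtw}(P,Q)$ can be computed in $O(kn^3m/\varepsilon^2)$ time.*

**Corollary 2.** *Under any fixed norm on $\mathbb R^2$, a 4-approximation can be computed in $O(n^3m)$ time.*

Theorem 1 with $\varepsilon=1$ and Corollary 2 imply both statements of [1], with a smaller approximation factor and a running time lower by a factor of $n$. Sections 2–4 contain the complete proof. Section 5, which is not needed for these results, treats higher dimensions.

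**Theorem 3.** *Let $\|z\|=\max_{i\le k}|f_i(z)|$ be a norm on $\mathbb R^d$, given by linear functionals $f_i$, and let $0<\varepsilon\le1$. A $(1+\varepsilon)$-approximation can be computed in time $n^3m\cdot\operatorname{poly}(k,d,1/\varepsilon)$.*

### Method and credit

The algorithm of [1] propagates piecewise quadratic functions through the parameter space. Most of its analysis controls these functions: their continuity, parent points, one-sided derivatives, lower envelopes and numbers of pieces.

Our algorithm propagates only numbers, so that analysis is not needed. We show that an optimal path meets each cell side close to one explicit point, and that the meeting points can be moved cheaply. Rounding them coarsely determines the optimum up to a factor $O(n)$. This tells us how finely to round them a second time.

Replacing a continuous path problem by a graph on boundary points is a standard technique going back to Papadimitriou [6]. Refining a crude first estimate is also standard. The Lipschitz inequality (1) below, the comparison of paths at equal times, and discretisation near a low point of each cell side appear in [5]. The case $\delta=0$ of inequality (3) appears in [1]. The shape of optimal paths within one planar cell is known from [5] and [2], and Lemma 6 gives a short proof of it. The replacement of a norm by a polygonal one follows [1, 2].

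## 2. The parameter space

Parametrise $P$ and $Q$ by arc length, with vertices at $0=s_0<\dots<s_n$ and $0=t_0<\dots<t_m$. Put $N=n+m$. The lines $s=s_i$ and $t=t_j$ divide the rectangle $[0,s_n]\times[0,t_m]$ into $nm$ closed *cells*, each with four *sides*. In this parameter plane, $|\cdot|$ denotes the 1-norm and $\preceq$ the coordinatewise order.

The *height* of a point is $h(s,t)=\|P(s)-Q(t)\|$. For $z=(s,t)$ and $z'=(s',t')$, the triangle inequality gives

$$|h(z)-h(z')|\le|z-z'|. \tag{1}$$

If $z$ and $z'$ lie in a common cell, then $\|P(s)-P(s')\|=|s-s'|$ and $\|Q(t)-Q(t')\|=|t-t'|$. In that case it also gives

$$h(z)+h(z')\ge\bigl|\,|s-s'|-|t-t'|\,\bigr|. \tag{2}$$

A *path* is a continuous curve in the rectangle that is nondecreasing in both coordinates. We parametrise it by the *time* $\tau=s+t$, so it has unit speed. Equivalently, a path specifies $\sigma=s-t$ as a 1-Lipschitz function of $\tau$. Its *cost* is $\int h(\gamma(\tau))\,d\tau$.

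For $x\preceq y$, let $D(x,y)$ be the least cost of a path from $x$ to $y$. The minimum exists by the Arzelà–Ascoli theorem. By a change of variables, and because polygonal paths are uniformly dense among all paths,

$$\operatorname{cdtw}(P,Q)=D\bigl((0,0),(s_n,t_m)\bigr)=:\mathrm{OPT}.$$

Fix a path $\gamma$ attaining OPT, and cut it where it first reaches each interior grid line. This divides $\gamma$ into $M\le N$ *pieces*, each contained in one cell. The *cut points*

$$(0,0)=x_0\preceq x_1\preceq\dots\preceq x_M=(s_n,t_m)$$

all lie on sides.

**Clamping.** For $x\preceq y$, the *box* $\{z:x\preceq z\preceq y\}$ is bounded by two paths $\sigma^-\le\sigma^+$ from $x$ to $y$. Given a 1-Lipschitz function $g$ of time, its *clamp* to the box is $\operatorname{median}(\sigma^-,g,\sigma^+)$. The clamp is again 1-Lipschitz, so it is a path from $x$ to $y$. At each time $\tau$, it takes the value in $[\sigma^-(\tau),\sigma^+(\tau)]$ nearest to $g(\tau)$.

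## 3. Three lemmas

The first lemma locates the cut points. Let $e$ be a side, and let $b$ be its lower or left endpoint. The *anchor* $a_e$ is the point of $e$ at distance $\min\{h(b),\operatorname{length}(e)\}$ from $b$.

**Lemma 4.** *If $\gamma$ meets the side $e$ at $z$, then $|z-a_e|\le\sqrt{2\,\mathrm{OPT}}$.*

*Proof.* Put $\rho=|z-a_e|$. Applying (1) and (2) to $z$ and $b$ gives

$$h(z)\ge\bigl|\,|z-b|-h(b)\,\bigr|\ge\rho .$$

Since $\rho\le s_n+t_m$, some subpath of $\gamma$ of duration $\rho$ contains $z$. Suppose it runs for time $\alpha$ before $z$ and time $\beta$ after $z$, where $\alpha+\beta=\rho$. By (1), its cost is at least $\rho^2-(\alpha^2+\beta^2)/2\ge\rho^2/2$. ∎

The second lemma is the main step. It shows that the price of moving the cut points does not depend on the lengths of the curves.

**Lemma 5.** *Let $y_0\preceq\dots\preceq y_M$ satisfy $y_0=x_0$, $y_M=x_M$ and $|y_i-x_i|\le\delta$ for all $i$. Then some path $\gamma'$ through $y_0,\dots,y_M$ satisfies*

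$$\sqrt{\operatorname{cost}(\gamma')}\le\sqrt{\mathrm{OPT}}+4\delta\sqrt N .$$

*Proof.* Between the times of $y_{i-1}$ and $y_i$, let $\gamma'$ be the clamp of $\gamma$ to the box of $y_{i-1}$ and $y_i$. We bound how far apart $\gamma$ and $\gamma'$ are, and for how long they differ.

*How far.* Suppose that $z=\gamma(\tau)$ is incomparable with some $y_j$. The point $z$ is comparable with $x_j$, because both lie on $\gamma$. If $z\succeq x_j$, consider the coordinate in which $z$ is smaller than $y_j$. If $z\preceq x_j$, consider the one in which $z$ is larger than $y_j$. In either case,

$$\text{in one coordinate, } z \text{ lies between } x_j \text{ and } y_j. \tag{$*$}$$

Slide $z$ along the line $s+t=\tau$ until this coordinate agrees with that of $y_j$. This moves $z$ by at most $2\delta$ and makes it comparable with $y_j$.

Now let $\tau$ lie between the times of $y_{i-1}$ and $y_i$. On the line $s+t=\tau$, their box is the nonempty intersection of two intervals: the points comparable with $y_{i-1}$, and the points comparable with $y_i$. We have just seen that $\gamma(\tau)$ is within $2\delta$ of each interval. It is therefore within $2\delta$ of their intersection, so

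$$|\gamma'(\tau)-\gamma(\tau)|\le2\delta .$$

Moreover, if $\gamma'(\tau)\ne\gamma(\tau)$, then $z=\gamma(\tau)$ satisfies $(*)$ for some $j$.

*For how long.* Call a subpath of a piece *thin* if one of its coordinates varies by at most $\delta$. If $z$ satisfies $(*)$, then one coordinate varies by at most $\delta$ along $\gamma$ between $z$ and $x_j$. This stretch of $\gamma$ includes an endpoint of the piece containing $z$. Hence $z$ lies in a thin prefix or a thin suffix of its piece.

Take the longest thin prefix and the longest thin suffix of every piece, shortening the suffix if they overlap. We obtain at most $2N$ non-overlapping thin subpaths, outside of which $\gamma'=\gamma$.

Consider a thin subpath of duration $\lambda$ and cost $c$. By (2), any two of its points whose times differ by $\lambda/2$ have heights summing to at least $\lambda/2-2\delta$. Integrating over the first half of the subpath gives

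$$c\ge\frac\lambda2\Bigl(\frac\lambda2-2\delta\Bigr), \tag{3}$$

and so $\lambda\le4\delta+2\sqrt c$. The costs of our thin subpaths sum to at most OPT. By the Cauchy–Schwarz inequality, their total duration is at most $8N\delta+2\sqrt{2N\,\mathrm{OPT}}$.

Combining the two bounds with (1) yields

$$\operatorname{cost}(\gamma')\le\mathrm{OPT}+2\delta\bigl(8N\delta+2\sqrt{2N\,\mathrm{OPT}}\bigr)\le\bigl(\sqrt{\mathrm{OPT}}+4\delta\sqrt N\bigr)^2. \qquad ∎$$

The third lemma solves the problem within one cell. It is the only one of the three that depends on the dimension or the type of norm.

**Lemma 6.** *Under the norm of Theorem 1, if $x\preceq y$ lie in a common cell, then $D(x,y)$ can be computed in $O(k)$ time.*

*Proof.* Let $u$ and $v$ be the unit direction vectors of the cell's segments of $P$ and $Q$. Put $p=(u-v)/2$ and $q=(u+v)/2$. For a suitable vector $w$, the height in the cell is

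$$H(\tau,\sigma)=\|w+\tau p+\sigma q\| .$$

This formula defines a convex function on all of $\mathbb R^2$. We find an affine function $g$, with slope in $[-1,1]$, such that $g(\tau)$ minimises $H(\tau,\cdot)$ for every $\tau$.

If $u=\pm v$, then $p=0$ or $q=0$. We take $g$ to be a constant $\sigma$ that minimises $\|w+\sigma q\|$.

Otherwise $p,q$ is a basis, and we write $w=\alpha p+\beta q$. The convex function $\kappa\mapsto\|p+\kappa q\|$ equals 1 at $\kappa=\pm1$, so it has a global minimiser $\kappa_0\in[-1,1]$. By homogeneity, $H(\tau,\sigma)=\|(\alpha+\tau)p+(\beta+\sigma)q\|$ is minimised over $\sigma$ at $g(\tau)=\kappa_0(\alpha+\tau)-\beta$.

By convexity, the clamp of $g$ to the box of $x$ and $y$ has, at every time, the least height available in the box. It is therefore an optimal path from $x$ to $y$, and it consists of $O(1)$ segments.

Along any line, the norm is piecewise linear with $O(k)$ pieces. These are found in $O(k)$ time by intersecting the line with the rays through the vertices of the unit ball. So both finding $g$ and integrating the height along its clamp take $O(k)$ time. ∎

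## 4. The algorithm

**The graph.** Let $V$ be a finite set of points on sides that contains all cell corners. For any distinct $x\preceq y$ in $V$ that share a cell, add an arc from $x$ to $y$ of weight $D(x,y)$. Let $\operatorname{val}(V)$ be the distance from $(0,0)$ to $(s_n,t_m)$ in this acyclic graph. Each weight is the cost of a path, so $\operatorname{val}(V)\ge\mathrm{OPT}$.

If every side contains $O(r)$ points of $V$, the graph has $O(nmr^2)$ arcs. By Lemma 6, $\operatorname{val}(V)$ can then be computed in $O(knmr^2)$ time.

**Rounding.** Let $S\supseteq\{s_0,\dots,s_n\}$ and $T\supseteq\{t_0,\dots,t_m\}$ be finite sets. To *round* a point to $S\times T$, replace its coordinates by the nearest elements of $S$ and $T$, breaking ties downwards. Rounding preserves $\preceq$ and fixes the cell corners. It therefore maps every cell and every side into itself.

In particular, the rounded cut points form a chain in which consecutive points share a cell. Suppose that each cut point moves by at most $\delta$ and lands in $V$. Then Lemma 5 gives

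$$\sqrt{\operatorname{val}(V)}\le\sqrt{\mathrm{OPT}}+4\delta\sqrt N. \tag{4}$$

### Proof of Theorem 1

We apply (4) twice.

**First pass.** Let $S_1$ and $T_1$ be the sets of first and second coordinates of all anchors and cell corners. Let $V_1$ consist of the points of $S_1\times T_1$ that lie on sides. Compute $U=\operatorname{val}(V_1)$.

A point of $V_1$ in the interior of a horizontal side comes from the anchor of one of the $m+1$ horizontal sides in the same column. The vertical case is symmetric. So each side contains $O(N)$ points of $V_1$, and this pass takes $O(knmN^2)$ time.

All anchors belong to $S_1\times T_1$. By Lemma 4, rounding to $S_1\times T_1$ moves each cut point by at most $\sqrt{2\,\mathrm{OPT}}$. Since $1+4\sqrt{2N}\le7\sqrt N$, inequality (4) gives

$$\mathrm{OPT}\le U\le49N\cdot\mathrm{OPT}. \tag{5}$$

If $U=0$, return 0.

**Second pass.** Put

$$R=\sqrt{2U},\qquad \delta=\frac{\varepsilon\sqrt U}{84N},\qquad W=\bigcup_{c\in S_1\cup T_1}[c-R,\,c+R].$$

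Build a set $Z$ by starting at $\min W$ and repeatedly taking the least point of $W$ that is at least $\delta$ beyond the previous one. The points of $Z$ are at least $\delta$ apart, and every point of $W$ is within $\delta$ of $Z$.

Let $S_2=Z\cup\{s_0,\dots,s_n\}$ and $T_2=Z\cup\{t_0,\dots,t_m\}$. Let $V_2$ consist of the cell corners and, for each side $e$, the points of $e\cap(S_2\times T_2)$ within distance $R+\delta$ of $a_e$. Return $\operatorname{val}(V_2)$.

Each side contains $O(R/\delta)=O(N/\varepsilon)$ points of $V_2$. Sorting, one sweep and a binary search for each side construct $Z$ and $V_2$ in $O(nmN/\varepsilon)$ time. The total time for both passes is therefore $O(knmN^2/\varepsilon^2)=O(kn^3m/\varepsilon^2)$.

For correctness, consider a cut point on a side $e$. By Lemma 4 and (5), it is within $R$ of $a_e$, so its coordinate along $e$ belongs to $W$. Rounding to $S_2\times T_2$ thus moves it along $e$ by at most $\delta$, and it lands in $V_2$. By (4) and (5),

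$$\sqrt{\operatorname{val}(V_2)}\le\sqrt{\mathrm{OPT}}+\frac{\varepsilon\sqrt U}{21\sqrt N}\le\Bigl(1+\frac\varepsilon3\Bigr)\sqrt{\mathrm{OPT}} .$$

Hence $\mathrm{OPT}\le\operatorname{val}(V_2)\le(1+\varepsilon)\,\mathrm{OPT}$. ∎

### Proof of Corollary 2

Let $0<\eta<1$, and let $F$ be a finite $\eta$-net of the dual unit sphere with respect to the dual norm. Define

$$\|z\|'=(1-\eta)^{-1}\max_{f\in F}|f(z)| .$$

Then $\|z\|\le\|z\|'\le(1-\eta)^{-1}\|z\|$ for all $z$. The norm enters the integrand defining CDTW in two factors, so

$$\operatorname{cdtw}_{\|\cdot\|}(P,Q)\le\operatorname{cdtw}_{\|\cdot\|'}(P,Q)\le(1-\eta)^{-2}\operatorname{cdtw}_{\|\cdot\|}(P,Q). \tag{6}$$

Take $\eta=1/4$. In the plane, the unit ball of $\|\cdot\|'$ is a fixed polygon that does not depend on the curves. Theorem 1 with $\varepsilon=1$ now gives the factor $2\cdot16/9<4$ in $O(n^3m)$ time. ∎

## 5. Higher dimensions

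The exact description of optimal paths in Lemma 6 fails for general norms in dimension three, as an example in [1] shows. Lemmas 4 and 5 hold in every normed space, however, so we only need approximate arc weights.

**Lemma 7.** *Under the norm of Theorem 3, let $x\preceq y$ lie in a common cell. A path from $x$ to $y$ of cost at most $(1+\varepsilon)D(x,y)$ can be computed, together with its cost, in time $\operatorname{poly}(k,d,1/\varepsilon)$.*

*Proof.* Along a line, the norm is the maximum of $2k$ affine functions, so it can be minimised and integrated in polynomial time. We may assume that the box of $x$ and $y$ has positive area, since otherwise the path is unique.

Put $D=D(x,y)$, $\ell=|y-x|$ and $K=\lceil16/\varepsilon\rceil$. Shift time so that it runs over $[0,\ell]$, and write the height as $H(\tau,\sigma)=\|w+\tau p+\sigma q\|$, as in Lemma 6.

The function $\nu(z)=\min_\sigma\|z+\sigma q\|$ is a seminorm. Define

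$$\mu(\tau)=\min_\sigma H(\tau,\sigma)=\nu(w+\tau p),\qquad A=\mu(0)+\mu(\ell).$$

By the triangle inequality for $\nu$, the function $\mu$ is $(A/\ell)$-Lipschitz, and

$$|\mu(0)-\theta A|\le\mu(\theta\ell)\le A\qquad\text{for }0\le\theta\le1 .$$

Integrating the lower bound gives

$$D\ge\int_0^\ell\mu(\tau)\,d\tau\ge\frac{\ell A}{4}. \tag{7}$$

At each time $\tau_i=i\ell/K$, for $0\le i\le K$, compute a minimiser of $H(\tau_i,\cdot)$. Let $g$ be the piecewise linear function that interpolates these minimisers.

*Case 1: $g$ is 1-Lipschitz.* Return the clamp of $g$ to the box. For $\tau\in[\tau_i,\tau_{i+1}]$, convexity of $H$ gives

$$H(\tau,g(\tau))\le\max\{\mu(\tau_i),\mu(\tau_{i+1})\}\le\mu(\tau)+A/K .$$

At every time, the clamp lies between $g$ and an optimal path from $x$ to $y$. By convexity again, its height exceeds that of the optimal path by at most $A/K$. By (7), its cost is at most $D+\ell A/K\le(1+4/K)D$.

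*Case 2: $g$ has slope $\kappa$ with $|\kappa|>1$ on some $[\tau_i,\tau_{i+1}]$.* Since $\|p\pm q\|=1$, convexity gives $\|p+\kappa q\|\ge1$. By the triangle inequality,

$$\frac{\ell}{K}\le\frac{\ell}{K}\,\|p+\kappa q\|\le\mu(\tau_i)+\mu(\tau_{i+1})\le2A .$$

With (7), this gives $\ell^2\le8KD$. Divide the box into a uniform $K^2\times K^2$ grid, and return the cheapest path along grid edges, found by dynamic programming.

To bound its cost, round every point of an optimal path down to a grid vertex. These vertices form a chain, which extends to a grid path from $x$ to $y$. At any time $\tau$, let $z$ be the rounded position of the optimal path. Then $z$ is within $\ell/K^2$ of that position, so its time is within $\ell/K^2$ of $\tau$. The grid path passes through $z$ at unit speed, so at time $\tau$ it is also within $\ell/K^2$ of $z$. By (1), it costs at most $D+2\ell^2/K^2\le(1+16/K)D$. ∎

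**Proof of Theorem 3.** Run the algorithm of Section 4 with the arc weights from Lemma 7. Each computed distance lies between $\operatorname{val}(V)$ and $(1+\varepsilon)\operatorname{val}(V)$. Thus (5) holds with 98 in place of 49, and halving $\delta$ compensates for this. The output lies between OPT and $(1+\varepsilon)^2\,\mathrm{OPT}$, and $O(n^3m/\varepsilon^2)$ arc weights are computed. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

The usual volume argument gives an $\eta$-net $F$ with $|F|\le(3/\eta)^d$. By (6), Theorem 3 therefore also gives a $(1+\varepsilon)$-approximation in time $n^3m\cdot\operatorname{poly}(1/\varepsilon)$ under any fixed norm on $\mathbb R^d$, once such a net with $\eta=\Theta(\varepsilon)$ is supplied. The net does not depend on the curves.
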